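# Terms of Order 1/N_c in the Adler–Weisberger Sum Rule near the Chiral Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the terms of order $1/N_c$ in the Adler–Weisberger sum rule for $1/g_A^2$ when the pion mass is zero or comparable to the $\Delta$–nucleon splitting $\delta$. The contributions other than the $\Delta$ have been thought to cancel at this order. We find that the continuum at energies of order $\delta$ leaves a remainder, and give it in closed form as a function of $m_\pi/\delta$. It is balanced by a correction to the $\Delta$ residue, which fixes the $\Delta$ width at next-to-leading order with no free parameter. The separate isospin contributions scale as $\ln N_c/N_c$. Under one further condition on isospin-2 exchange we also bound the Roper-like strength from below.

## 1 Introduction

Resolved into isospin channels, the Adler–Weisberger sum rule [1] reads

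$$
\frac1{g_A^2}=1+\frac{4f_\pi^2}{3\pi g_A^2}\int_0^\infty\frac{d\nu}{\nu}\,\big[\sigma_{1/2}(\nu)-\sigma_{3/2}(\nu)\big]\equiv 1+C_\Delta+\bar C . \tag{1}
$$

Here $f_\pi\simeq92$ MeV, and $\sigma_I$ is the total cross section for a zero-mass pion of laboratory energy $\nu$. It is defined by the divergence of the axial current at $q^2=0$, so that eq. (1) holds for any quark mass. The term $C_\Delta$ is the contribution of the $\Delta$ pole, whether the $\Delta$ is stable or not, and $\bar C$ is everything else. The quantities $g_A$, $m_N$ and $f_\pi^2$ are $O(N_c)$, while $\delta=m_\Delta-m_N$ is $O(1/N_c)$ [2–5]. We take $m_\Delta$ to be the real part of the pole position.

Wirzba, Kirchbach and Riska [6] found from quark model counting that each Roper-like resonance contributes $O(1/N_c)$ to eq. (1). With the $\Delta$ removing the unit term and the background taken as $O(1/N_c^2)$, they concluded that these contributions cancel among themselves. Broniowski [7] obtained $\bar C=O(1/N_c^2)$ and $C_\Delta=-1+O(1/N_c^2)$, in agreement with the Dashen–Manohar conditions [4]. He stated that the order of the chiral and large $N_c$ limits does not matter for this result. Cohen and Lebed [8] traced the cancellation to the integrand. They argued that chiral corrections cannot spoil it when $m_\pi<\delta$, the regime in which the $\Delta$ decays.

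We show that the cancellation is incomplete in just that regime, and calculate what is left. Define

$$
\epsilon=\frac{3g_A^2\delta^2}{16\pi^2f_\pi^2}=O(1/N_c),\qquad \mu=\frac{m_\pi}{\delta}.
$$

For $N_c\to\infty$ at any fixed $\mu\ne1$, including $\mu=0$, the result is

$$
\bar C=\epsilon\,c(\mu)+O(N_c^{-2}),\qquad C_\Delta=-1-\epsilon\,c(\mu)+O(N_c^{-2}). \tag{2}
$$

The universal function $c$ is given in eq. (10), and

$$
c(0)=\frac{44}{9}-\frac{25}{3}\ln\frac53\simeq0.632 . \tag{3}
$$

Throughout, $O(N_c^{-2})$ is meant up to powers of $\ln N_c$.

The closest earlier calculation is that of Calle Cordón and Goity [9]. They observed that, for $m_\pi\sim\delta$, pion loops split the axial couplings of the baryon tower by finite terms of relative order $1/N_c$. Our starting formula (7) is the known one-loop correction [9, 10] in the contracted $SU(4)$ limit. What is added here is the closed form (2), an independent derivation of it from the cross sections, the logarithmic growth of the isospin components, the next-to-leading $\Delta$ width, and the bound of section 4.

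## 2 $N_c$ dependence of the $\Delta$ coupling and width

We use the two-flavor effective theory of pions and the $I=J$ baryon tower [9–11], and count $m_\pi$, $\delta$ and all pion energies as $p\sim1/N_c$. The one dynamical assumption is the standard scaling of its local operators [5]. A baryon vertex with $r$ pions has a coefficient of at most $N_c^{1-r/2}$, and each explicit spin or isospin generator costs a further $1/N_c$.

A vertex with $d$ derivatives or powers of $m_\pi$ then enters a diagram with the weight

$$
N_c^{1-r/2}\,p^{\,r+d-1}\sim N_c^{-r/2}\,N_c^{\,2-r-d}.
$$

The $P$-wave vertex has $r=d=1$ and weight $N_c^{-1/2}$. Each loop built from it therefore costs $1/N_c$. All other effects cost at least $1/N_c^2$:

- For vertices with $r+d\ge4$ this follows from the weight alone.
- The Weinberg–Tomozawa vertex, $(r,d)=(2,1)$, contains an isospin generator. A vertex with $(r,d)=(1,2)$ contains a generator because of parity and time reversal.
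- Corrections to the $P$-wave vertex that cannot be absorbed in $g_A$ contain two generators [4, 5].
- Recoil corrections are of relative order $p/m_N$. Local corrections to the rotor spectrum are $O(N_c^{-3})$, to be compared with $\delta$.
- The four-pion vertex has weight $N_c^{-r/2}N_c^{-1}$ and needs at least one internal pion line, which costs another $1/N_c$.

Through relative order $1/N_c$ it is thus enough to treat at one loop the static Hamiltonian familiar from strong coupling theory [3, 12],

$$
H=\sum_JE_JP_J+H_\pi+\frac{g}{f_\pi}X^{ia}\partial_i\pi^a(0),\qquad E_J=\frac\delta3\Big[J(J+1)-\frac34\Big], \tag{4}
$$

with $g=\frac32g_A$. Here $P_J$ projects on the baryon with $I=J$, and the commuting operators $X^{ia}$ are the elements of a rotation matrix. We now set $\delta=1$, so that $E_J=0,\,1,\,\frac83$ for $J=\frac12,\frac32,\frac52$. With $k=\sqrt{\omega^2-\mu^2}$, the phase space of one pion and the two coupling constants combine into the measure

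$$
\frac{g^2}{f_\pi^2}\int\frac{d^3k}{(2\pi)^3\,2\omega}\,\frac{k^2}{3}=\epsilon\int_\mu^\infty d\omega\,k^3 .
$$

A matrix element of $X$ is a product of identical spin and isospin factors, with reduced matrix element $\sqrt{(2J+1)(2J'+1)}$. Recoupling gives, for $|s-J|\le1$,

$$
X^{jb}P_sX^{jb}P_J=p_J(s)\,P_J,\qquad p_J(s)=\frac{2s+1}{2J+1}, \tag{5}
$$

where the left-hand side is projected on spin $J$, and

$$
P_{J'}X^{jb}P_{s'}X^{ia}P_sX^{jb}P_J=w(s,s')\,P_{J'}X^{ia}P_J,\qquad
w(s,s')=(2s+1)(2s'+1)\begin{Bmatrix}J&J'&1\\ s'&s&1\end{Bmatrix}^2 . \tag{6}
$$

The weights needed below are:

| $(s,s')$ | $(\frac12,\frac12)$ | $(\frac12,\frac32)$ | $(\frac32,\frac12)$ | $(\frac32,\frac32)$ | $(\frac32,\frac52)$ |
|---|---|---|---|---|---|
| $N\to N$ | $1/9$ | $8/9$ | $8/9$ | $10/9$ | $0$ |
| $N\to\Delta$ | $4/9$ | $5/9$ | $1/18$ | $4/9$ | $3/2$ |

They obey $\sum_{s'}w=p_J(s)$ and $\sum_sw=p_{J'}(s')$. The two wave function factors therefore combine with the vertex graph into a square:

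$$
\frac{g_{J'J}}{g}=1-\frac\epsilon2\int_\mu^\infty d\omega\,k^3\sum_{s,s'}w(s,s')\left[\frac1{\omega+E_s-E_J}-\frac1{\omega+E_{s'}-E_{J'}}\right]^2 . \tag{7}
$$

Let $h=g_{\Delta N}/g_{NN}$, which equals 1 in the symmetry limit. Inserting the weights gives

$$
h^2=1+\epsilon\int_\mu^\infty d\omega\,k^3R(\omega)+O(N_c^{-2}),
$$

$$
R(\omega)=\frac{4/3}{\omega^2(\omega+1)^2}-\frac{4/9}{\omega^2(\omega-1)^2}-\frac{2/9}{(\omega^2-1)^2}-\frac{2/3}{(\omega+1)^2(\omega+\frac53)^2}. \tag{8}
$$

At large $\omega$ the terms in $\omega^{-4}$ and $\omega^{-5}$ cancel, and $R\to-88/(9\omega^6)$. The integral converges and needs no counterterm. For $\mu<1$ the pole at $\omega=1$ is taken with $\omega-1-i0$, so the real part is a Hadamard finite part. We define

$$
c(\mu)=\mathrm{f.p.}\int_\mu^\infty d\omega\,k^3R(\omega),\qquad\text{so that}\qquad \mathrm{Re}\,h^2=1+\epsilon\,c(\mu)+O(N_c^{-2}). \tag{9}
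$$

To evaluate $c$, write $R=\sum_a[\alpha_a(\omega+a)^{-2}+\beta_a(\omega+a)^{-1}]$, with

$$
a=-1,\ 0,\ 1,\ \tfrac53;\qquad \alpha_a=-\tfrac12,\ \tfrac89,\ -\tfrac29,\ -\tfrac32;\qquad \beta_a=\tfrac{17}{18},\ -\tfrac{32}9,\ \tfrac{64}9,\ -\tfrac92 .
$$

The rational function $k^4R$ vanishes at infinity, so it equals the sum of its principal parts:

$$
k^4R=\sum_a(\beta_a-\alpha_a\partial_a)\,\frac{(a^2-\mu^2)^2}{\omega+a}.
$$

Integration with $d\omega/k$ gives

$$
c(\mu)=\sum_a\big[\beta_a\Phi(a)-\alpha_a\Phi'(a)\big],\qquad
\Phi(a)=\begin{cases}(\mu^2-a^2)^{3/2}\arccos(a/\mu),&|a|\le\mu,\\[1mm] \mathrm{sgn}(a)\,(a^2-\mu^2)^{3/2}\,\mathrm{arcosh}(|a|/\mu),&|a|\ge\mu.\end{cases} \tag{10}
$$

For an unstable $\Delta$, $\mu<1$, this is

$$
\begin{aligned}
c(\mu)={}&\frac{44}9-\frac43\mu^2-\frac{16\pi}9\mu^3+\frac{50-37\mu^2}{6}\sqrt{1-\mu^2}\;\mathrm{arcosh}\frac1\mu\\
&-\frac{10-9\mu^2}{2}\sqrt{\tfrac{25}9-\mu^2}\;\mathrm{arcosh}\frac5{3\mu},
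\end{aligned} \tag{11}
$$

and $\mu\to0$ yields eq. (3). For large $\mu$ the asymptotic form of $R$ gives $c\to-88/(45\mu^2)$. At fixed $m_\pi$ the correction $\epsilon c$ is therefore only $O(N_c^{-3})$, and the result of Dashen and Manohar is recovered.

The width follows from the pole $z=\delta-i\Gamma/2$ of the $\Delta$ propagator with self-energy $\Sigma$. Expansion about the real axis gives

$$
\Gamma=\frac{-2\,\mathrm{Im}\,\Sigma(\delta)}{1-\mathrm{Re}\,\Sigma'(\delta)}
$$

up to relative order $\epsilon^2$. At $\mu=0$ the $\pi\Delta$ threshold touches the pole, but its singularity $(E-\delta)^3\ln(E-\delta)$ is too weak to affect this order. The $\pi N$ cut of $\Sigma$, together with the denominator, supplies $|h|^2=\mathrm{Re}\,h^2+O(\epsilon^2)$. Hence

$$
\Gamma_{\pi N}=\Gamma_0\big[1+\epsilon\,c(\mu)+O(N_c^{-2})\big],\qquad \Gamma_0=\frac{3g_A^2(\delta^2-m_\pi^2)^{3/2}}{16\pi f_\pi^2}. \tag{12}
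$$

For $\mu<\frac12$ the $\pi\pi N$ cut contributes at the same order. Let $X_1$ and $X_2$ be the vertices of the two pions, with $\omega_1+\omega_2=1$. The tree amplitude between $\Delta$ and $N$ is

$$
\sum_{s=1/2,\,3/2}\left[\frac{X_2P_sX_1}{\omega_2-E_s}+\frac{X_1P_sX_2}{\omega_1-E_s}\right]=\frac{Q}{\omega_1\omega_2},\qquad Q=X_2P_{1/2}X_1-X_1P_{3/2}X_2 .
$$

Here we used that $Q$ is symmetric under $1\leftrightarrow2$, because $[X_1,X_2]=0$. Sum $|Q|^2$ over final states and average over the $\Delta$. By eq. (5) each squared term gives $\frac12$, and by eq. (6) the interference gives $-2\cdot\frac59\cdot\frac12$. The total is $\frac49$. With a factor $\frac12$ for identical pions,

$$
\Gamma_{\pi\pi N}=\frac{4\pi}{9}\,\epsilon^2\int_\mu^{1-\mu}d\omega_1\,\frac{k_1^3k_2^3}{\omega_1^2\omega_2^2}.
$$

In the chiral limit the integral is $\frac16$ and $\Gamma_0=\pi\epsilon\delta$, so that

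$$
\Gamma=\pi\epsilon\delta\left\{1+\epsilon\left[\frac{134}{27}-\frac{25}3\ln\frac53\right]+O(N_c^{-2})\right\},\qquad \frac{\Gamma_{\pi\pi N}}{\Gamma}=\frac{2\epsilon}{27}+O(N_c^{-2}). \tag{13}
$$

The two-loop width at $N_c=3$ was calculated in ref. [13], with the $\pi N\Delta$ and $\pi\Delta\Delta$ couplings as free parameters. Eqs. (12) and (13) contain only $g_A$, $f_\pi$ and the masses.

## 3 $N_c$ dependence of the continuum contributions to the sum rule

For $\nu\sim\delta$ the zero-mass pion couples through $X^{ia}$, and $\nu$ equals the excitation energy $E$. Introduce the spectral functions

$$
W_{2I,2J}(E)=\sum_{i,a}\ \sum_{f\in(I,J)}|\langle f|X^{ia}|N\rangle|^2\,\delta(E-E_f),
$$

averaged over nucleon states and normalized to give the nucleon pole unit weight. The golden rule gives

$$
\sigma_I=\frac{\pi\nu g^2}{f_\pi^2}\,\frac{2}{3(2I+1)}\sum_JW_{2I,2J}.
$$

In this region the last term of eq. (1) is therefore

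$$
\int dE\,S(E),\qquad S=W_{11}+W_{13}-\tfrac12\big(W_{31}+W_{33}\big). \tag{14}
$$

The $\Delta$ pole has residue $2h^2$ in $W_{33}$, so

$$
C_\Delta=-\mathrm{Re}\,h^2 .
$$

For $\mu<1$, eq. (12) shows that this equals $-\Gamma_{\pi N}/\Gamma_0$ to the order considered. The separation of $C_\Delta$ from $\bar C$ is thus fixed by an observable. It is the same separation that is made when a measured partial width is inserted into the narrow resonance form of the sum rule [6].

Eq. (9) now gives the second half of eq. (2). The first half follows from the exact relation (1), since $1/g_A^2=O(N_c^{-2})$.

We next calculate the continuum directly, without using eq. (1) or eq. (7). This checks the result and shows where the remainder resides. At order $\epsilon$ the final states consist of one pion of energy $\omega=E-E_B$ and a baryon of spin $B=\frac12,\frac32,\frac52$. As in Chew–Low theory [14], the amplitude is proportional to

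$$
\sum_s\left[\frac{X^{jb}P_sX^{ia}}{E-E_s}-\frac{X^{ia}P_sX^{jb}}{\omega+E_s}\right].
$$

The first term contributes only for $I=J=s$. The second is recoupled, in spin and in isospin, by the orthogonal matrix

$$
O^B_{Js}=\sqrt{(2J+1)(2s+1)}\begin{Bmatrix}\frac12&1&J\\ B&1&s\end{Bmatrix}.
$$

The two terms must cancel when all denominators are equal, since the $X^{ia}$ commute. This fixes their relative sign. With the normalization (5) one obtains

$$
W_{2I,2J}=\epsilon\sum_Bk^3F^B_{2I,2J}(\omega),\qquad
F^B_{2I,2J}=\frac{2B+1}2\left[\frac{\delta_{IJ}}{E-E_J}-\sum_s\frac{O^B_{Is}O^B_{Js}}{\omega+E_s}\right]^2 . \tag{15}
$$

The squared diagonal and off-diagonal elements of $O^B$ are $\frac19$ and $\frac89$ for $B=\frac12$, and $\frac49$ and $\frac59$ for $B=\frac32$. For $B=\frac52$ there is a single element, with $J=s=\frac32$ and square 1. The resulting functions are listed in Table 1.

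For $\mu<1$ the function $W_{33}$ in eq. (15) has the double pole $(\Gamma_0/\pi)/(E-1)^2$. Near that point the exact $W_{33}$ is $\pi^{-1}\mathrm{Im}\,[2h^2/(z-E)]$ plus a term with a regular expansion in $\epsilon$. Over an interval $|E-1|<b$, with $b$ fixed, the pole term integrates to

$$
2\,\mathrm{Re}\,h^2\;\frac2\pi\arctan\frac{2b}{\Gamma}=2\,\mathrm{Re}\,h^2-\frac{2\Gamma_0}{\pi b}+O(\epsilon^2).
$$

The first term is the pole contribution. The second is the finite part of the integral of the double pole. The continuum contribution to $\bar C$ is therefore the finite part integral of eq. (15).

Each channel integral diverges only logarithmically, so we may use $\omega$ as the variable in each of them. From Table 1,

$$
\sum_B\Big[F^B_{11}+F^B_{13}-\tfrac12F^B_{31}-\tfrac12F^B_{33}\Big]
=\frac{104/81}{\omega^2(\omega+1)^2}-\frac{2(5\omega+4)^2}{81\,\omega^2(\omega^2-1)^2}-\frac{2/3}{(\omega+1)^2(\omega+\frac53)^2}. \tag{16}
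$$

The identity

$$
2(5\omega+4)^2=36(\omega+1)^2+18\omega^2-4(\omega-1)^2
$$

shows that eq. (16) is exactly the function $R(\omega)$ of eq. (8). The soft continuum thus contributes $\epsilon\,c(\mu)$, which is the whole of $\bar C$ at this order. By subtraction, all energies above $x\delta$, for large fixed $x$, give together only $O(\epsilon/x)+O(N_c^{-2})$. The cancellation proposed in ref. [6] does hold for the higher resonances.

The large $E$ limit of Table 1 shows why the remainder escapes the usual counting. For $\mu=0$ one finds $W_{11}+W_{13}\to16\epsilon/(9E)$ and $S\to-4\epsilon/(3E^2)$. Between $\delta$ and the hadronic scale this means

$$
\sigma_{1/2}\simeq\sigma_{3/2}\simeq\sigma_0=\frac{g_A^4\delta^2}{4\pi f_\pi^4}=O(N_c^0),\qquad \sigma_{1/2}-\sigma_{3/2}\simeq-\frac{3\delta}{4\nu}\,\sigma_0 . \tag{17}
$$

At fixed $\nu$ the difference is $O(1/N_c)$, as found in refs. [7, 8]. The estimate is not uniform, however. The difference becomes $O(1)$ at $\nu\sim\delta$, and the measure $d\nu/\nu$ does not suppress that region.

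Eq. (17) also changes the scaling of the separate isospin contributions. Let $\bar C_I(\Lambda)$ be the part of $\bar C$ with isospin $I$ and with $\nu$ below a fixed hadronic energy $\Lambda$. At fixed $\nu$ the cross sections have finite large $N_c$ limits [2, 4], which match the constant $\sigma_0$ at small $\nu$. The integral then has a logarithmic range from $\delta$ to $\Lambda$, and for any fixed $\mu$

$$
\bar C_{1/2}(\Lambda)=\frac{g_A^2\delta^2}{3\pi^2f_\pi^2}\ln N_c+O(1/N_c),\qquad
\bar C_{3/2}(\Lambda)=-\frac{g_A^2\delta^2}{3\pi^2f_\pi^2}\ln N_c+O(1/N_c). \tag{18}
$$

The largest non-$\Delta$ terms in the sum rule are thus of order $\ln N_c/N_c$ and are not resonant. Their distribution over the four $P$ waves is given in Table 1.

## 4 $N_c$ dependence of the Roper-like contributions

In this section we set $m_\pi=0$ and let $N_c\to\infty$ at fixed $\nu$. The forward amplitude then depends on the baryon only through the unit vector $n^a=\hat q^iX^{ia}$ [5, 15]. Parity excludes a term $\epsilon^{abc}n^c$, so

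$$
t^{ab}=t_L\,n^an^b+t_T\,(\delta^{ab}-n^an^b),\qquad \sigma_{L,T}=\frac{4\pi}{\nu}\,\mathrm{Im}\,t_{L,T}\ge0 .
$$

The nucleon matrix element of $n^an^b$ is $\delta^{ab}/3$. Hence $\sigma_{1/2}=\sigma_{3/2}=(\sigma_L+2\sigma_T)/3$, which is the cancellation of the integrand noted in ref. [8]. A breathing excitation of grand spin $K=0$, the large $N_c$ version of the Roper and its $\Delta$ partner, appears only in $\sigma_L$. We shall bound the longitudinal part of the isospin-$\frac12$ contribution,

$$
C_L(\Lambda)=\int_0^\Lambda dC_L,\qquad dC_L=\frac{4f_\pi^2}{9\pi g_A^2}\,\sigma_L\,\frac{d\nu}{\nu}.
$$

As $\nu\to0$ only the Born terms of eq. (4) survive. In soliton language these are the rotational zero modes [16]. Expanding their denominators for $\delta\ll\nu$ gives

$$
t^{ab}(0)=-\frac{g^2}{4\pi f_\pi^2}\,\big[n^a,[\tfrac\delta3\vec J^{\,2},n^b]\big]=-\frac{3g_A^2\delta}{8\pi f_\pi^2}\,(\delta^{ab}-n^an^b). \tag{19}
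$$

Away from the forward direction the last factor becomes $(n\times e_a)\cdot(n'\times e_b)$, where $n'$ belongs to the outgoing pion and the $e_a$ are isospin basis vectors. It follows that $\sigma_L(0)=0$ and $\sigma_T(0)=\frac{8\pi}3t_T(0)^2$. Thus $\frac23\sigma_T(0)=\sigma_0$, which confirms eq. (17). It also shows that the logarithm in eq. (18) is purely transverse and is absent from $C_L$.

The difference $D=t_L-t_T$ is the amplitude for isospin-2 exchange. It is analytic in the upper half plane and obeys $D(-\nu)=D(\nu)^*$ for real $\nu$. Cauchy's theorem for $D/\nu$ on a half disc of radius $\Lambda$ gives

$$
\frac1{2\pi^2}\int_0^\Lambda d\nu\,(\sigma_L-\sigma_T)=D(0)\,[1-\eta(\Lambda)],\qquad
\eta(\Lambda)=\frac1{\pi D(0)}\int_0^\pi d\theta\,D(\Lambda e^{i\theta}).
$$

By eq. (19), $D(0)=3g_A^2\delta/(8\pi f_\pi^2)$. Dropping the nonnegative $\sigma_T$, we obtain

$$
\int_0^\Lambda\nu\,dC_L\ \ge\ \frac\delta3\,[1-\eta(\Lambda)],\qquad\text{and hence}\qquad C_L(\Lambda)\ \ge\ \frac{m_\Delta-m_N}{3\Lambda}\,[1-\eta(\Lambda)] . \tag{20}
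$$

The function $\eta$ does not depend on $N_c$. The bound has content whenever $\eta(\Lambda)<1$ for some $\Lambda$. This is an extra condition, which we have not derived from QCD and which is not used in sections 2 and 3. It is weaker than Weinberg's superconvergence hypothesis for isospin-2 exchange [17], according to which $\eta\to0$. That hypothesis has been applied to the $N$, $\Delta$ and Roper at $N_c=3$ in ref. [18].

Given the condition, the $\Delta$–nucleon splitting forces the longitudinal contribution to be at least of order $1/N_c$, with no appeal to the quark model. The bound does not say which resonances carry this strength. For orientation, the value $0.147$ listed for the $N(1440)$ in ref. [6] gives $\nu C\simeq74$ MeV, compared with $\delta/3\simeq98$ MeV.

## 5 Conclusions

For $m_\pi\lesssim\delta$ the Adler–Weisberger sum rule is satisfied at order $1/N_c$ in two separate ways. The higher resonances cancel between the isospin channels. The soft continuum leaves the remainder $\epsilon\,c(\mu)$, which is compensated by the residue of the $\Delta$. The relations $\bar C=O(1/N_c^2)$ and $C_\Delta=-1+O(1/N_c^2)$ hold at fixed pion mass, but they fail in the chiral limit.

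Eq. (2) determines every term of $C_\Delta$ and $\bar C$ that is parametrically larger than the left-hand side $1/g_A^2$. At the next order the two-generator corrections to the axial current enter with unknown coefficients, so no further universal term can be expected.

Eq. (11) gives $c(0)\simeq0.63$, $c(\frac12)\simeq0.06$ and $c(1)\simeq-2.76$. The physical value $\mu\simeq\frac12$ lies close to a zero of $c$. With $\epsilon\simeq0.3$, the correction is about $0.02$ there and about $0.2$ in the chiral limit. These numbers indicate only the size of one term of the expansion: at $N_c=3$ the spin-$\frac52$ state is absent, and the $1/N_c^2$ terms are not small.

---

| wave | $F^{1/2}$ | $F^{3/2}$ | $F^{5/2}$ | contribution to $\bar C/\epsilon$ |
|---|---|---|---|---|
| $P_{11}$ | $\frac{64}{81}u^2$ | $\frac{32}{81}u^2$ | $0$ | $\frac{32}{27}L$ |
| $P_{13}$ | $\frac{8}{81}u^2$ | $\frac{40}{81}u^2$ | $0$ | $\frac{16}{27}L$ |
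| $P_{31}$ | $\frac{8}{81}u^2$ | $\frac{40}{81}u^2$ | $0$ | $-\frac{8}{27}L$ |
| $P_{33}$ | $\dfrac{4(5\omega+4)^2}{81\,\omega^2(\omega^2-1)^2}$ | $\frac{32}{81}u^2$ | $\dfrac{4/3}{(\omega+1)^2(\omega+\frac53)^2}$ | $-\frac{40}{27}L+c(0)$ |

**Table 1.** The functions $F^B$ of eq. (15), with $u=1/[\omega(\omega+1)]$ and the outgoing pion energy $\omega$ in units of $\delta$. The last column is the continuum contribution of each wave in the chiral limit, integrated up to $\nu=x\delta$ with $x\gg1$. Here $L=\ln x-1$, and terms of order $1/x$ are omitted.
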